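# Minimax-optimal analysis of single trajectories switching between anomalous diffusion states

Claude

*Autonomous unpublished manuscript*

## Abstract

Molecules in living cells often change their mode of motion while they are being tracked. Each mode is described by an anomalous diffusion exponent $\alpha$ and a generalised diffusion coefficient $K$. Neural networks can estimate both as functions of time from one trajectory, but they come without error bounds, and the best attainable accuracy has been unknown. We determine the best worst-case accuracy for switching fractional Brownian motion, in the two point-wise metrics used to assess these networks. For $n$ increments in $d$ dimensions, forming at most $N$ segments of at least $\ell$ steps, the optimal mean absolute error of $\alpha(t)$ is of order $\sqrt{N/n}$. Away from ballistic motion, the optimal mean squared logarithmic error of $K(t)$ is asymptotic to $4\lfloor (N-1)/2\rfloor\log^2(n/N)/(d^2\ell n)$. If nearly ballistic motion is allowed, it equals $\pi^2/6$ in two dimensions, however long the trajectory. We construct a training-free method that attains the first two limits in $O(n\log n)$ operations, and that detects changepoints with a prescribed false-alarm probability. All results are analytical.

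## 1. Introduction

The motion of a tracer carries information about its surroundings. In crowded or active media, its mean squared displacement commonly follows a power law,

$$\mathrm{MSD}(t)=2dKt^{\alpha},\qquad 0<\alpha<2, \tag{1}$$

where $d$ is the spatial dimension. Binding, trapping and active transport change $\alpha$ and $K$ along a single trajectory, so one would like to recover the functions $\alpha(t)$ and $K(t)$ and the changepoints (CPs) at which they jump.

Machine learning has become the main tool for this task. Early recurrent networks handled one switch [1], and later architectures returned a prediction for every frame [2, 3]. Lanza, Qu and Bo [4] developed `sequandi`, a recurrent network that infers $\alpha(t)$, $K(t)$ and multiple CPs. It competed in the 2024 Anomalous Diffusion Challenge (AnDi2024) [5], where the method of Ref. [6] led the single-trajectory task. More recent work segments trajectories without CP labels [7]. These methods are assessed on datasets. Their scores do not bound the error on other switching patterns, nor show how much room for improvement remains.

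Statistical theory covers related problems. Changes of spectrum or memory exponent can be estimated consistently when a fixed number of segments each occupy a fixed fraction of the record [8–10]. Rates are known for continuously varying exponents [11, 12]. For step functions in independent Gaussian noise, multiscale methods are well understood [13–15], and the optimal squared error is of order $(N/n)\log(n/N)$ [16]. Minimax theory also exists for testing a variance change [17], and for sparse increases of an exponential mean under logarithmic loss [18]. To our knowledge, no optimal error is known for the problem of Ref. [4], where segments can be numerous and very short and both parameters jump.

Here we find these optimal errors and a method that reaches them, which we call `scandi`. Section 2 describes its structure. Section 3 treats the inference of $\alpha(t)$ and $K(t)$, and Section 4 the CPs. Section 5 proves that no method can do better in the worst case, and discusses the consequences for AnDi2024. The longer proofs are in the appendices.

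**Trajectories and metrics.** We observe increments $\xi_t=\mathbf X(t)-\mathbf X(t-1)\in\mathbb R^d$ for $t=1,\dots,n$. These times form at most $N$ consecutive segments, each of length at least $\ell$, with $N\ell\le n$. In AnDi2024, $d=2$ and $\ell=3$. On a segment with parameters $(\alpha,K)$, the coordinates are independent centred Gaussian sequences with covariance

$$\gamma(j)=K\left(|j+1|^\alpha-2|j|^\alpha+|j-1|^\alpha\right). \tag{2}$$

We allow every $K>0$ and every $\alpha\in(0,2)$ with $\alpha\le2-\eta$. Here $\eta\in[0,1/2]$, and $\eta=0$ gives the full range of exponents. The dependence between different segments is arbitrary, so the particle may keep or lose its memory at a switch.

We use the metrics of Ref. [4],

$$\mathrm{MAE}=\frac1n\sum_{t=1}^n|\hat\alpha(t)-\alpha(t)|,\qquad \mathrm{MSLE}=\frac1n\sum_{t=1}^n\log^2\frac{1+\hat K(t)}{1+K(t)}. \tag{3}$$

For each method, take the supremum of the expected metric over the class just described. The infima of these worst-case errors over all methods are the minimax errors $R_\alpha$ and $R_K$. Positive constants $c,C$ may change between lines. They depend only on $d$ and, in statements about $K$ with $\eta>0$, on $\eta$. The digamma function is $\psi$.

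**Theorem 1.**

(i) *For all $n,N,\ell$ and $\eta$,*
$$c\sqrt{N/n}\le R_\alpha\le C\sqrt{N/n}.$$

(ii) *Fix $\ell$ and $\eta>0$. Uniformly in $N\ge3$, as $n/N\to\infty$,*
$$R_K=\frac{4\lfloor (N-1)/2\rfloor}{d^2\ell}\,\frac{\log^2(n/N)}{n}\left[1+O\!\left(\log^{-1/4}(n/N)\right)\right].$$

(iii) *If $\eta=0$, then $R_K=\psi'(d/2)$ for all $n,N,\ell$. For $d=2$ this is $\pi^2/6$.*

`scandi` attains the upper bound in (i) without knowing $N$, $\ell$ or $\eta$. To attain (ii) it needs only a rough guess of $N$, and no guess at all when $\log N=o(\log n)$.

## 2. Structure of the method

### 2.1 Pre-processing

Second differences remove the long memory of the increments, and comparing them at two lags reveals $\alpha$ [19, 20]. Let

$$\zeta_t=\xi_{t+1}-\xi_t,\qquad \zeta'_t=\xi_{t+3}+\xi_{t+2}-\xi_{t+1}-\xi_t .$$

With $c_d=\mathrm E\log\chi^2_d$, we form three signals,

$$a_t=\log_2\frac{|\zeta'_t|^2}{|\zeta_t|^2},\qquad b_t=\log\frac{|\zeta_t|^2}{2}-c_d,\qquad y_t=\log\frac{|\xi_t|^2}{2}-c_d. \tag{4}$$

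Undefined values, at the end of the record or for a vanishing difference, are set to zero.

Write $\kappa_t=\log K(t)$. At every time,

$$y_t=\kappa_t+\nu_t, \tag{5}$$

where $\nu_t$ has the law of $\log\chi_d^2-c_d$, with mean zero and variance $\psi'(d/2)$.

We call $t$ *regular* if $t,\dots,t+3$ belong to one segment. The regular times of a segment form a *run*, and at most $3N$ times are irregular. At a regular time, each coordinate of $\zeta_t$ has variance $2K(4-2^\alpha)$, and that of $\zeta'_t$ is $2^\alpha$ times larger. Hence

$$\mathrm E\,a_t=\alpha(t),\qquad \mathrm E\,b_t=\beta(t)\equiv\kappa_t+\log\left(4-2^{\alpha(t)}\right). \tag{6}$$

From now on, $z$ stands for either $a$ or $b$, $\theta$ for the corresponding mean in (6), and $\varepsilon=z-\theta$. A bar denotes the average over an interval. Set

$$r(x,w)=2\sigma\left(\sqrt{x/w}+x/w\right),\qquad\sigma=104.$$

**Lemma 1.** *For all $0<\alpha<2$ and $K>0$, all disjoint intervals $I_1,\dots,I_m$ in one run, and all $x_i>0$,*

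$$\mathrm P\left(|\bar\varepsilon_{I_i}|>r(x_i,|I_i|)\text{ for all }i\right)\le\prod_{i=1}^m2e^{-x_i}. \tag{7}$$

The proof is in Appendix A.

### 2.2 Multiscale segmentation

A *dyadic interval* is a subset of $\{1,\dots,n\}$ of the form $\{jw+1,\dots,(j+1)w\}$, with $w$ a power of two. There are fewer than $2n$ of them. Every interval of length $L$ contains one of length at least $L/4$.

For each *level* $k=1,2,4,\dots$, define

$$x_k(w)=6+2\log\left(1+\frac{n}{kw}\right),\qquad r_k(w)=r(x_k(w),w).$$

A constant is *admissible* on an interval if it lies within $r_k(|I|)$ of $\bar z_I$ for every dyadic $I$ in that interval. We then proceed as follows.

- Starting from $t=1$, extend a step for as long as some constant is admissible. Give the step the midpoint of the admissible values, and begin a new step. This yields a function $f_k$ with $N_k$ steps.
- Let $\hat k$ be the smallest level such that $N_k\le k$ for all levels $k\ge\hat k$. Return $f=f_{\hat k}$.

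Each level takes $O(n)$ operations. Since $N_k\le n$, only levels below $2n$ are needed.

Fitting few steps under multiscale constraints follows Refs. [13, 14]. The choice of level is inspired by false discovery rate thresholding [21] and by Lepski's method [22].

**Proposition 1.** *Let $H(v)=\min(v^2,|v|)$. With sums restricted to regular times,*

$$\mathrm E\sum_t|f(t)-\theta(t)|\le C\sqrt{Nn},\qquad \mathrm E\sum_tH\big(f(t)-\theta(t)\big)\le CN\log(e+n/N). \tag{8}$$

The proof is in Appendix B. We write $f^a$ and $f^b$ for the outputs obtained from the two signals.

## 3. Point-wise inference of $\alpha(t)$ and $K(t)$

### 3.1 The anomalous exponent

We take $\hat\alpha(t)$ to be $f^a(t)$ clipped to $[0,2]$. Irregular times add at most $6N\le6\sqrt{Nn}$ to the total absolute error. Proposition 1 therefore gives the upper bound in Theorem 1(i).

### 3.2 Post-processing for the diffusion coefficient

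Inverting (6) is not enough for $K$. Differences that straddle a CP can be arbitrarily misleading, and very short segments contain no regular time. We therefore combine a pilot estimate with a local estimate based on $y$.

Choose a guess $N_0\ge1$ for the number of segments, by default $N_0=1$, and set

$$u=\log(e+n/N_0),\quad W=\lceil u^{1/3}\rceil+2,\quad \tau=\frac2d\left(u+u^{2/3}\right),\quad h=2u^{2/3}.$$

The pilot estimate is

$$\tilde\kappa_t=f^b(t)-\log\left(4-2^{\tilde\alpha(t)}\right),\qquad\tilde\alpha(t)=\min\{\hat\alpha(t),\,2-1/u\}.$$

For $W<t\le n-W$, consider the window $B_t=\{t-W,\dots,t+W\}$ and compute

$$m_t=\max_{s\in B_t}y_s,\qquad S_t=\sum_{s\in B_t}(m_t-y_s). \tag{9}$$

The maximum is a stable reference because $\nu_t$ has a very light upper tail. A large $S_t$ signals that the window mixes different values of $K$.

The local estimate is $q_t=m_t$ if $B_t$ is defined and $S_t\le\tau$, and $q_t=y_t$ otherwise. Finally,

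$$\hat\kappa_t=\text{the point of }[q_t-h,\,q_t+h]\text{ closest to }\tilde\kappa_t,\qquad\hat K(t)=e^{\hat\kappa_t}. \tag{10}$$

The total cost remains $O(n\log n)$, and neither $\ell$ nor $\eta$ is used.

### 3.3 Inference performance

Let $Q=\lfloor(N-1)/2\rfloor$.

**Proposition 2.** *If $\eta>0$ and $N_0\le N$, then*

$$n\,\mathrm E[\mathrm{MSLE}]\le \mathrm E\sum_{t=1}^n(\hat\kappa_t-\kappa_t)^2\le\frac{4Q}{d^2\ell}\,u^2+CNu^{7/4}. \tag{11}$$

The first inequality holds because $\kappa\mapsto\log(1+e^\kappa)$ is 1-Lipschitz. The second is proved in Appendix C.

For $N\ge3$ we have $N\le4Q$, so the choice $N_0=N$ gives the upper bound in Theorem 1(ii). Any $N_0\le N$ with $\log(n/N_0)\sim\log(n/N)$ gives the same leading term. The default is thus asymptotically optimal when $\log N=o(\log n)$, and optimal up to a constant factor when $N\le n^{p}$ for a fixed $p<1$.

## 4. Detecting and locating the changepoints

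The same signals provide CPs, through a narrowest-interval search as in Ref. [23]. Fix a false-alarm probability $\delta\in(0,1)$ and put $x=\log(8n/\delta)$.

Call a window $[s,t]$ of increments *significant* if, for $z=a$ or $z=b$, the ranges $\bar z_I\pm r(x,|I|)$ with dyadic $I\subset[s,t-3]$ have no common point. Go through the significant windows by increasing length, and retain each one that is disjoint from those already retained.

For a switch between two distinct states, let $\Delta>0$ be the larger of the absolute jumps in $\alpha$ and $\beta$. Set $D=\lceil Cx(\Delta^{-1}+\Delta^{-2})\rceil+4$, with $C$ sufficiently large.

**Proposition 3.** *Over the full range $0<\alpha<2$, $K>0$, the following hold with probability at least $1-\delta$. Every retained window contains a CP. Every CP whose two adjacent segments have length at least $3D$ is the only CP in a retained window of length at most $2D$.*

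*Proof.* By (7) and a union bound, with probability at least $1-\delta$ both signals satisfy $|\bar\varepsilon_I|\le r(x,|I|)$ on every dyadic interval inside a run. On this event, a window inside one segment cannot be significant.

Now take the window with $D$ increments on each side of a CP as in the statement. Each side contains a dyadic interval of regular times of length $w\ge(D-3)/4$, for which $4r(x,w)<\Delta$. The window is therefore significant, and so it meets a retained window that is no longer. That window lies within the two adjacent segments and contains a CP, which must be the given one. ∎

This allows segments of logarithmic length and a growing number of CPs. We do not claim that the localisation is optimal. For a fixed number of long segments, Ref. [8] obtains an error bounded in probability.

## 5. Limits for every method and the AnDi challenge

The lower bounds all use the fact that a worst-case error is at least the Bayes error under any prior.

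### 5.1 The anomalous exponent

Take $N$ independent segments of length $L$ or $L+1$, where $L=\lfloor n/N\rfloor$, with $K$ alternating between 1 and 2. Following Assouad's method [24], draw their exponents independently and uniformly from $\{1,1+\Delta\}$, with $\Delta\le1/4$.

For $\alpha=1+\Delta$, Eq. (2) gives a correlation $2^\Delta-1\le\Delta$ at lag one. By the mean value theorem, the correlation at lag $j\ge2$ lies between 0 and $\Delta(j-1)^{-3/4}$. The correlation matrix $\Sigma$ of a segment thus satisfies $\|\Sigma-I\|_F^2\le CL\Delta^2$. Its eigenvalues $\lambda_i$ are bounded below by (A.2). The Kullback–Leibler divergence from the case $\alpha=1$ is therefore

$$\frac d2\sum_i(\lambda_i-1-\log\lambda_i)\le CL\Delta^2 .$$

For $\Delta=c/\sqrt L$, Pinsker's inequality bounds the total variation distance by $1/2$. Any estimator then has an average absolute error of at least $\Delta/4$ at every time. This completes the proof of Theorem 1(i).

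The argument still applies if the CPs are revealed. Not knowing them costs only a constant factor in the worst-case MAE.

### 5.2 Hidden traps

For $K$, we adapt the single-spike prior of sparse estimation [25]. Let $\alpha=1$ throughout, with independent increments. Form $Q$ blocks, each made of $J+2$ slots of length $\ell$, where $J=\lfloor n/(Q\ell)\rfloor-2$. Leftover increments go at the end.

In each block, independently choose one of the $J$ interior slots uniformly at random to be a trap. Set $K=K_0e^{-x}$ in the traps, with $x>0$, and $K=K_0$ elsewhere. There are $2Q+1\le N$ segments, all of length at least $\ell$.

Consider one block. Relative to the law without a trap, with expectation $\mathrm E_0$, the likelihood ratio for a trap in slot $j$ is

$$\mathcal L_j=e^{d\ell x/2}\exp\Big(-\frac{e^x-1}{4K_0}\sum_{t\in\text{slot }j}|\xi_t|^2\Big)\le e^{d\ell x/2}.$$

The posterior probabilities are $\pi_j=\mathcal L_j/\sum_i\mathcal L_i$, and the data have density $J^{-1}\sum_i\mathcal L_i$ relative to that law. Hence

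$$\mathrm E\max_j\pi_j=J^{-1}\,\mathrm E_0\max_j\mathcal L_j\le e^{d\ell x/2}/J.$$

Let $x'=\log[(1+K_0)/(1+K_0e^{-x})]$. The posterior variances of $\log(1+K(t))$ in the block add up to

$$\ell x'^2\sum_j\pi_j(1-\pi_j)\ge\ell x'^2\left(1-\max_j\pi_j\right).$$

Summing over blocks gives the finite-sample bound

$$nR_K\ge Q\ell x'^2\left(1-e^{d\ell x/2}/J\right). \tag{12}$$

Let $K_0\to\infty$, so that $x'\to x$, and choose $x=\frac{2}{d\ell}\log(J/\log J)$. Then

$$nR_K\ge\frac{4Q}{d^2\ell}\,\log^2\!\left(\frac{J}{\log J}\right)\left(1-\frac1{\log J}\right).$$

Since $\log J=\log(n/N)+O(1)$, this completes the proof of Theorem 1(ii).

The hardest trajectories thus contain brief traps that are just shallow enough to be confused with a chance run of small steps. They produce one more logarithm than in the Gaussian step-function problem [16].

### 5.3 Nearly ballistic motion

By (5), the estimator $\hat K(t)=e^{y_t}$ always has expected MSLE at most $\psi'(d/2)$. We show that this cannot be improved when $\eta=0$.

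Take a single segment with

$$K=K_0e^s,\qquad\alpha=2-\epsilon e^{-s},\qquad s\text{ uniform on }[-A,A].$$

The data are equivalent to $\xi_1/\sqrt{K_0}$ together with $\zeta_t/\sqrt{\epsilon K_0}$ for $1\le t<n$. Let $\partial^4$ denote the central fourth difference. Each coordinate of $\zeta$ has covariance $-K\partial^4|j|^\alpha$. We have $\partial^4j^2=0$ and

$$|j|^\alpha=j^2-\epsilon e^{-s}j^2\log|j|+O(\epsilon^2),$$

with $0\log0=0$. As $\epsilon\to0$, the covariance of the rescaled $\zeta$ therefore tends to $\partial^4(j^2\log|j|)$, which does not depend on $s$.

This limit is positive definite, because (A.2) bounds the spectral density of the rescaled $\zeta$ below by $c(2-2\cos\omega)^2$. The covariance between the rescaled $\xi_1$ and $\zeta_t$ is $O(\sqrt\epsilon)$. For each $s$, the Gaussian law of the data thus converges in total variation to a law in which only $|\xi_1|$ carries information about $s$.

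Let also $K_0\to\infty$, so that $\log(1+K)-\log K_0\to s$ uniformly. Estimators may be clipped to the range of this target, which makes the loss bounded. By dominated convergence, the Bayes error tends to that of estimating $s$ from the single observation $y=s+\nu$.

We finish with the classical argument for location families [26]. The posterior of $s$ is the law of $y-\nu$ conditioned to lie in $[-A,A]$. As $A\to\infty$, its variance tends to $\psi'(d/2)$ uniformly for $|y|\le A-\sqrt A$, an event whose probability tends to one. This proves Theorem 1(iii).

Physically, a nearly ballistic trajectory reveals the product $K(2-\alpha)$ through its fluctuations, but supplies only one sample of its velocity.

### 5.4 Comparison with the methods of AnDi2024

Theorem 1 applies to every architecture and training set. In particular, no network can improve the leading constant of (11) in the worst case.

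Methods with a fixed window cannot reach the optimal rate for $\alpha$. If each prediction uses at most $w$ consecutive increments, the two-point argument of Section 5.1 gives a worst-case MAE of at least $c/\sqrt w$. This holds even without switches and for arbitrarily large $n$.

The guarantee can also be transferred to an existing network without degrading it. Suppose a bound $N$ is known, and put $\varrho=C\delta^{-1}\sqrt{N/n}$. Keep the network's prediction if its mean absolute distance from $\hat\alpha$ is at most $2\varrho$, and use $\hat\alpha$ otherwise.

By Markov's inequality, $\hat\alpha$ has MAE at most $\varrho$ with probability at least $1-\delta$. On this event, a rejected prediction has error above $\varrho$, and an accepted one has error at most $3\varrho$. Therefore

$$\mathrm{MAE}_{\rm combined}\le\min\{\mathrm{MAE}_{\rm network},\,3\varrho\}.$$

The same construction applies to $\sqrt{\mathrm{MSLE}}$, using (11).

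## 6. Conclusion and discussion

We have determined how accurately $\alpha(t)$ and $K(t)$ can be recovered, in the worst case, from one switching trajectory. We found the optimal order for $\alpha$, the optimal leading constant for $K$ away from ballistic motion, and the exact optimal error for $K$ over the full range of exponents. For the task of Ref. [4], this gives a method with proven error bounds and matching limits for all competitors. It also identifies two obstacles that further training cannot remove: brief traps and nearly ballistic motion.

We have run no simulations, and do not claim better scores than Refs. [4, 6] on the AnDi2024 benchmark. The constant $\sigma$ is conservative, and the upper bounds are not numerically informative at the 200 frames used there. Parts (ii) and (iii) of Theorem 1 allow unbounded $K$, so they should not be compared directly with benchmark averages. For a restricted range of $K$, Eq. (12) remains valid whenever both of its values of $K$ lie in that range.

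The upper bounds extend by conditioning to random switching that is independent of the driving noise. They do not cover localisation noise, reflecting boundaries or switches triggered by the particle's position. Including these effects, and attaining the exact constant for all $N$ without a guess $N_0$, are natural next steps.

## Appendix A. Properties of the increments

### A.1 Spectral bounds

The covariance (2) equals $(2\pi)^{-1}\int_{-\pi}^\pi e^{ij\omega}F(\omega)\,d\omega$, with [27]

$$F(\omega)=2K\sin(\pi\alpha/2)\,\Gamma(\alpha+1)\,(2-2\cos\omega)\sum_{j\in\mathbb Z}|\omega+2\pi j|^{-\alpha-1}. \tag{A.1}$$

The terms with $j\ge1$ sum to at least $(3\pi)^{-3}/\alpha$, and $\sin(\pi\alpha/2)\ge\alpha(2-\alpha)/2$. This gives the first bound below. The term $j=0$ gives the second:

$$F(\omega)\ge cK(2-\alpha)(2-2\cos\omega)\quad(0<\alpha<2),\qquad F(\omega)\ge cK\quad(1\le\alpha\le5/4). \tag{A.2}$$

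By Kolmogorov's formula [28], the conditional variance of a stationary Gaussian sequence given its whole past is $\exp[(2\pi)^{-1}\int\log F]$. Conditioning on fewer values can only increase it. Since $\int_{-\pi}^{\pi}\log(2-2\cos\omega)\,d\omega=0$, each coordinate satisfies

$$\operatorname{Var}(\xi_t\mid\text{earlier increments of the same segment})\ge cK(2-\alpha). \tag{A.3}$$

### A.2 Proof of Lemma 1

Within a segment, each coordinate of $\zeta$ has correlation

$$\rho(j)=-\frac{\partial^4|j|^\alpha}{2(4-2^\alpha)}.$$

By the mean value theorem for differences, all $\rho(j)$ with $j\ge2$ have the same sign. Telescoping gives $\sum_{j\in\mathbb Z}\rho(j)=0$. Hence

$$\sum_j|\rho(j)|=1+2|\rho(1)|+|1+2\rho(1)|\le6.$$

The correlation matrix of the vectors $\zeta_t$ is thus at most $6I$.

We use Theorem 1(i) of Chen, Dafnis and Paouris [29]. If standard Gaussian vectors $Z_t$ are jointly Gaussian with covariance at most $pI$, and the functions $g_t$ are non-negative, then

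$$\mathrm E\prod_tg_t(Z_t)\le\prod_t\left(\mathrm E\,g_t(Z_t)^p\right)^{1/p}.$$

The function $\phi(\lambda)=\log\mathrm Ee^{\lambda\nu}$ has $\phi(0)=\phi'(0)=0$. For $|\lambda|\le1/4$, it has $\phi''(\lambda)=\psi'(d/2+\lambda)\le\psi'(1/4)<18$, so $\phi(\lambda)\le9\lambda^2$. Taking $p=6$, the noise of $b$ on a run satisfies

$$\mathrm E\exp\sum_t\lambda_t\varepsilon_t\le\exp\Big(54\sum_t\lambda_t^2\Big)\qquad\text{for }|\lambda_t|\le1/24.$$

By self-similarity, the same bound holds for the centred $\log|\zeta'_t|^2$, separately along even and odd times. Hölder's inequality for these three sequences gives the bound for $a$, with 54 replaced by 675, for $|\lambda_t|\le(\log2)/72$. For both signals, therefore,

$$\mathrm E\exp\sum_t\lambda_t\varepsilon_t\le\exp\Big(\sigma^2\sum_t\lambda_t^2\Big)\qquad\text{for }|\lambda_t|\le1/\sigma.$$

Now fix the signs of the deviations in (7). On $I_i$, take $\lambda_t$ of that sign and of size $\sigma^{-1}\min\{1,\sqrt{x_i/|I_i|}\}$, and take $\lambda_t=0$ elsewhere. Chernoff's bound gives $\prod_ie^{-x_i}$. Summing over the $2^m$ choices of sign proves (7). ∎

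## Appendix B. Error of the segmentation

### B.1 The selected level

As $w$ runs over powers of two, $v=n/(kw)$ runs over a geometric progression of ratio two. Hence

$$\sum_{I\text{ dyadic}}2e^{-x_k(|I|)}\le2e^{-6}k\sum_v\frac{v}{(1+v)^2}\le8e^{-6}k\le\frac k{50}. \tag{B.1}$$

Call a dyadic interval inside a run *bad* if $|\bar\varepsilon_I|>r_k(|I|)$. Let $Y_i$ be the largest number of disjoint bad intervals in run $i$. Let $p_i$ be the part of the sum (B.1) that comes from this run.

Lemma 1 gives $\mathrm P(Y_i\ge m)\le p_i^m/m!$, and so $\mathrm Ee^{Y_i}\le\exp(ep_i)$. There are at most $N$ runs. Whatever their dependence, convexity of the exponential shows that $Y=\sum_iY_i$ satisfies

$$\mathrm E\exp\left[(Y-ek/50)/N\right]\le1. \tag{B.2}$$

The runs and the single irregular times divide the record into at most $4N$ pieces. Extend each step of $f_k$, except the last, by one time to the right. No constant is admissible on an extended step. It must therefore cross a boundary between pieces, or lie in a run and contain a bad interval.

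Each boundary is crossed by at most one extended step, and alternate extended steps are disjoint. Thus $N_k\le4N+2Y$, and (B.2) yields

$$\mathrm P(N_k>k)\le e^{2-k/(3N)}.$$

Either $\hat k=1$, or $\hat k=2k$ for a level with $N_k>k$. Summing over levels gives

$$\mathrm E\hat k\le1+\sum_k2k\,e^{2-k/(3N)}\le CN. \tag{B.3}$$

### B.2 Proof of Proposition 1

With sums over regular times, write $\|g\|_1=\sum|g(t)|$ and $\|g\|_H=[\sum H(g(t))]^{1/2}$. Both obey the triangle inequality, because $\sqrt H$ is subadditive and increasing in $|v|$.

Put $\Lambda_k=\log(e+n/k)$. For $k<2n$ and $w\le L\le4w$,

$$L\,r_k(w)\le C\left(\sqrt L+\sqrt{n/k}\right),\qquad L\,H(2r_k(w))\le C\Lambda_k. \tag{B.4}$$

The first bound uses $wx_k(w)\le6w+2n/k$ and $x_k(w)\le C\Lambda_k\le C\sqrt{n/k}$. The second follows by treating $x_k(w)\le w$ and $x_k(w)>w$ separately.

Let $k_0$ be the level in $[N,2N)$, and let $k_*=\max(\hat k,k_0)$.

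*From $\hat k$ to $k_*$.* Suppose $\hat k\le k<k_0$. The steps of $f_k$ and $f_{2k}$ intersect in at most $3k$ cells. In a cell of length $L$, choose a dyadic interval of length $w\ge L/4$. Admissibility gives $|f_k-f_{2k}|\le2r_k(w)$ on that cell. By (B.4) and the Cauchy–Schwarz inequality,

$$\|f_k-f_{2k}\|_1\le C\sqrt{kn},\qquad\|f_k-f_{2k}\|_H\le C\sqrt{k\Lambda_k}.$$

Since $\Lambda_{k_0/2^j}\le(1+j)\Lambda_{k_0}$, summing over these levels gives

$$\|f-f_{k_*}\|_1\le C\sqrt{Nn},\qquad\|f-f_{k_*}\|_H^2\le CN\Lambda_N. \tag{B.5}$$

*From $k_*$ to the truth.* The steps of $f_{k_*}$ and the runs intersect in at most $2k_*$ cells. In each, choose a dyadic interval $I$ of length $w\ge L/4$. On that cell,

$$|f_{k_*}-\theta|\le2r_{k_0}(w)+V_I,\qquad V_I=\left(|\bar\varepsilon_I|-r_{k_0}(w)\right)_+ .$$

By (B.4), the first term contributes at most $Ck_*\sqrt{n/N}$ to $\|\cdot\|_1$ and $Ck_*\Lambda_N$ to $\|\cdot\|_H^2$. By (B.3), the expectations have the orders required in (8).

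The function $r(x,w)$ is subadditive in $x$. For a fixed $I$ inside a run, Lemma 1 therefore gives $\mathrm P(V_I>r(x,w))\le2e^{-x_{k_0}(w)-x}$ for all $x>0$. Integrating,

$$\mathrm EV_I\le Cw^{-1/2}e^{-x_{k_0}(w)},\qquad\mathrm EV_I^2\le Cw^{-1}e^{-x_{k_0}(w)}.$$

We bound the sum over the chosen intervals by the sum over all dyadic intervals inside runs. With $v=n/(k_0w)$,

$$\sum_I4|I|\,\mathrm EV_I\le C\sqrt{k_0n}\sum_v\frac{\sqrt v}{(1+v)^2}\le C\sqrt{Nn},\qquad\sum_I4|I|\,\mathrm EV_I^2\le CN,$$

where the last bound uses (B.1). Together with (B.5), this proves (8). ∎

## Appendix C. Error of the diffusion coefficient

Here $w=2W+1$, which is of order $u^{1/3}$. Let $\nu^*_t$ be the largest $|\nu_s|$ with $|s-t|\le W$. The maximum of $|\nu_s|$ over any fixed set of at most $3w$ times has second moment at most $CW$.

Call $t$ *inner* if $B_t$ is defined and lies in one segment. Inner times are regular, and at most $2WN$ times are not inner.

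### C.1 False alarms

**Lemma 2.** *For inner $t$, the event $A_t=\{S_t>\tau\text{ or }|m_t-\kappa_t|>h\}$ has probability at most $C\exp(-u-u^{2/3}/2)$.*

*Proof.* The chi-squared tail gives $\mathrm P(\nu_s>x)\le C\exp(-ce^x)$. Outside an event of probability $Ce^{-2u}$, we therefore have $m_t-\kappa_t\le u^{1/4}\le h$.

Let $Z=-\sum_{s\in B_t}\nu_s$, so that $S_t=w(m_t-\kappa_t)+Z$. If $m_t-\kappa_t<-h$, then $Z>wh\ge4u\ge\tau$. Outside the exceptional event, $A_t$ thus implies $Z>\tau-wu^{1/4}$.

By (A.3), the conditional density of $\xi_s/\sqrt{2K}$, given the earlier increments of the segment, is at most $C$. For $\lambda=\frac d2\left(1-\frac1{2u}\right)$, it follows that

$$\mathrm E\left[e^{-\lambda\nu_s}\mid\text{earlier increments}\right]\le C\Big(1+\int_{|v|\le1}|v|^{-2\lambda}\,d^dv\Big)\le Cu.$$

Successive conditioning gives $\mathrm Ee^{\lambda Z}\le(Cu)^w$. Since $\lambda\tau\ge u+u^{2/3}-1$, Chernoff's bound gives

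$$\mathrm P\left(Z>\tau-wu^{1/4}\right)\le\exp\left[-u-u^{2/3}+O(u^{7/12})\right].\qquad∎$$

### C.2 Inner times

The error at an inner time is always at most $h+\nu_t^*$. If $u<1/\eta$, this has bounded second moment and $n\le e^uN_0\le CN$, so inner times contribute at most $CN$ to (11). Assume from here on that $u\ge1/\eta$.

On $A_t$, split according to whether $\nu_t^*$ exceeds $8u$. Lemma 2 and the bound $\mathrm P(\nu_t^*>x)\le Cwe^{-x/4}$ give

$$\mathrm E\left[(h+\nu_t^*)^2\mathbf 1_{A_t}\right]\le Ce^{-u}.$$

The sum over $t$ is at most $Cne^{-u}\le CN$.

Outside $A_t$, the interval in (10) contains $\kappa_t$. Hence

$$(\hat\kappa_t-\kappa_t)^2\le\min\{|\tilde\kappa_t-\kappa_t|,2h\}^2\le2h\,H(\tilde\kappa_t-\kappa_t).$$

Let $g(\alpha)=\log(4-2^\alpha)$. We claim that

$$|g(\tilde\alpha)-g(\alpha)|\le C\log(eu)\,|\tilde\alpha-\alpha|.$$

If $|\tilde\alpha-\alpha|\le\eta/2$, this follows from the bound on $g'$ over $[0,2-\eta/2]$. Otherwise, it follows because both values of $|g|$ are at most $C\log(eu)$.

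As $\alpha\le2-1/u$, we also have $|\tilde\alpha-\alpha|\le|f^a-\alpha|$. Apply Proposition 1 to both signals, using $H(pv)\le p^2H(v)$ for $p\ge1$ and $\Lambda_N\le u$. The expected contribution of the inner times is at most

$$CN+ChNu\log^2(eu)\le CNu^{7/4}. \tag{C.1}$$

### C.3 Times close to a changepoint or an endpoint

Let $\mathcal T$ be the set of times for which $B_t$ is defined and $S_t\le\tau$. For $t\in\mathcal T$, put $\mu_t=\max_{s\in B_t}\kappa_s$ and $\delta_t=\mu_t-\kappa_t$. For other times, put $\delta_t=0$.

Equations (5), (9) and (10) give

$$|\hat\kappa_t-\kappa_t|\le\delta_t+h+\nu_t^* \tag{C.2}$$

at every time, and

$$\sum_{s\in B_t}(\mu_t-\kappa_s)\le\tau+2w\nu_t^*\qquad\text{for }t\in\mathcal T. \tag{C.3}$$

Call a segment *short* if its length is at most $W/2$, and *long* otherwise.

If $t\in\mathcal T$ lies in a long segment, then $B_t$ contains at least $W/2$ times of that segment. By (C.3), $\delta_t\le2(\tau+2w\nu_t^*)/W$. The mean squared error at any time of a long segment is thus at most $Cu^{4/3}$. The same holds in a short first or last segment, which cannot meet $\mathcal T$. The non-inner times of all these segments contribute at most

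$$2WN\cdot Cu^{4/3}\le CNu^{5/3}. \tag{C.4}$$

The short interior segments remain. Group all interior segments into consecutive pairs, with possibly one left on its own. There are at most $Q$ groups.

In one group, let $G$ be the union of the short segments. It is an interval of length at most $W$. Let $\nu_G$ be the largest $|\nu_s|$ within distance $W$ of $G$, and put $U=\tau+2w\nu_G$.

If $G$ meets $\mathcal T$, choose $t_*\in G\cap\mathcal T$ with the largest $\mu_t$. Then $G\subset B_{t_*}$. The numbers $\delta'_t=\mu_{t_*}-\kappa_t$, for $t\in G$, therefore satisfy $\delta'_t\ge\delta_t\ge0$, and by (C.3) their sum is at most $U$. Each value is repeated at least $\ell$ times, so none exceeds $U/\ell$. Consequently,

$$\sum_{t\in G}\delta_t\le U,\qquad\sum_{t\in G}\delta_t^2\le U^2/\ell.$$

These bounds hold trivially if $G$ does not meet $\mathcal T$. By (C.2),

$$\sum_{t\in G}(\hat\kappa_t-\kappa_t)^2\le U^2/\ell+2U(h+\nu_G)+W(h+\nu_G)^2.$$

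The root mean square of $U$ is at most $2u/d+Cu^{2/3}$, and that of $h+\nu_G$ is at most $Cu^{2/3}$. Each group therefore contributes at most $4u^2/(d^2\ell)+Cu^{5/3}$ in expectation. Adding the groups to (C.1) and (C.4) proves Proposition 2. ∎

## References

[1] Bo S, Schmidt F, Eichhorn R and Volpe G 2019 *Phys. Rev. E* **100** 010102(R)

[2] Requena B *et al* 2023 *Biophys. J.* **122** 4360

[3] Qu X *et al* 2023 Semantic segmentation of anomalous diffusion using deep convolutional networks, arXiv:2305.05618

[4] Lanza A, Qu X and Bo S 2025 Recurrent neural network analysis of single trajectories switching between anomalous diffusion states, arXiv:2503.09422

[5] Muñoz-Gil G *et al* 2025 Quantitative evaluation of methods to analyze motion changes in single-particle experiments, *Nat. Commun.*, arXiv:2311.18100

[6] Asghar S, Ni R and Volpe G 2025 U-Net 3+ for anomalous diffusion analysis enhanced with mixture estimates (U-AnD-ME) in particle-tracking data, arXiv:2502.19253

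[7] Zhang Y and Huang Z 2026 Local conditional information in anomalous diffusion beyond second-order statistics, arXiv:2611.37503

[8] Lavielle M and Ludeña C 2000 *Bernoulli* **6** 845

[9] Bardet J-M and Kammoun I 2007 Detecting abrupt changes of the long-range dependence or the self-similarity of a Gaussian process, arXiv:0712.1456

[10] Bardet J-M and Guenaizi A 2018 Data-driven semi-parametric detection of multiple changes in long-range dependent processes, arXiv:1801.02515

[11] Shen J and Hsing T 2020 *Ann. Statist.* **48** 838

[12] Mies F and Wilkens B 2025 Rough Hurst function estimation, arXiv:2511.10103

[13] Frick K, Munk A and Sieling H 2014 *J. R. Stat. Soc. B* **76** 495

[14] Li H, Munk A and Sieling H 2016 *Electron. J. Stat.* **10** 918

[15] Verzelen N, Fromont M, Lerasle M and Reynaud-Bouret P 2023 *Ann. Statist.* **51** 1586

[16] Gao C, Han F and Zhang C-H 2020 *Ann. Statist.* **48** 629

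[17] Moen P A J 2024 Minimax rates in variance and covariance changepoint testing, arXiv:2405.07757

[18] Donoho D and Jin J 2006 *Ann. Statist.* **34** 2980

[19] Istas J and Lang G 1997 *Ann. Inst. H. Poincaré Probab. Statist.* **33** 407

[20] Coeurjolly J-F 2001 *Stat. Inference Stoch. Process.* **4** 199

[21] Abramovich F, Benjamini Y, Donoho D and Johnstone I 2006 *Ann. Statist.* **34** 584

[22] Lepskii O V 1991 *Theory Probab. Appl.* **35** 454

[23] Fryzlewicz P 2024 *J. Am. Stat. Assoc.* **119** 1633

[24] Tsybakov A B 2009 *Introduction to Nonparametric Estimation* (Springer)

[25] Johnstone I M 2019 *Gaussian Estimation: Sequence and Wavelet Models* (book draft)

[26] Girshick M A and Savage L J 1951 *Proc. Second Berkeley Symp. Math. Statist. Probab.* p 53

[27] Beran J 1994 *Statistics for Long-Memory Processes* (Chapman and Hall)

[28] Brockwell P J and Davis R A 1991 *Time Series: Theory and Methods* 2nd edn (Springer) section 5.8

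[29] Chen W-K, Dafnis N and Paouris G 2015 *Adv. Math.* **280** 643, arXiv:1306.2410
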